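\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\ie}{\emph{i.e.}}
\newcommand{\cf}{\emph{cf.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf A sharp mobility edge in disordered leaky quantum layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A quantum particle is coupled to one hyperplane, or to two parallel ones,
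by a delta interaction whose strength is an independent random constant
on each cell of a cubic lattice.
We prove that, in every dimension and for any amount of disorder,
the non-negative spectrum is almost surely purely absolutely continuous.
In the plane we also prove that the whole negative spectrum is pure point,
with exponentially decaying eigenfunctions.
A disordered leaky wire thus has exactly one mobility edge,
located at zero energy.
\end{abstract}

\section{Introduction}\label{Sec.intro}

The active region of a semiconductor heterostructure is never homogeneous.
Its composition fluctuates from place to place,
and a particle moving in it is exposed to two competing quantum effects:
\emph{disorder}, which tends to trap the particle,
and \emph{tunnelling}, which lets it escape to the surrounding material.
Models with hard walls retain only the first effect.
Both can be accommodated in the \emph{leaky} wires and layers
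of Exner and Ichinose~\cite{EI},
where the confinement is due to a Dirac potential carried by a hypersurface.

Most of what is known about these models concerns homogeneous layers.
In particular, Kondej and Krej\v{c}i\v{r}\'{\i}k~\cite{KK}
measured the influence of tunnelling on discrete eigenvalues
by letting two parallel layers with constant couplings collide.
The role of randomness is one of the questions left open
in the survey~\cite{Exner}.
Our aim is to decide the competition of the two effects for flat layers.
The outcome depends neither on the strength of the disorder
nor on the distance between the layers.
Tunnelling prevents localisation at all positive energies,
while in wires the disorder enforces it at all negative energies.

For \emph{lattice} operators with a random potential on a hyperplane,
such a picture is available.
Jak\v{s}i\'c and Last~\cite{JL1,JL2,JL3} proved that the spectrum
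is purely absolutely continuous inside the band of the free Laplacian,
and Jak\v{s}i\'c and Molchanov~\cite{JM1,JM2} obtained localisation outside it,
in two dimensions even for weak disorder.
The argument of Jak\v{s}i\'c and Last depends on the fact that
each random variable multiplies an operator of rank one,
which is not the case in the continuum.
For continuum surface potentials it is known that
the absolutely continuous spectrum contains $[0,\infty)$
(see~\cite{HK}, and~\cite{BM} for the scattering theory)
and that there is localisation near the bottom of the spectrum
\cite{BS,KW,BNSS}.
These results leave open whether singular spectrum
is embedded in $[0,\infty)$, and what happens at the other negative energies.
As far as we know, absence of singular spectrum has so far been proved
for non-decaying continuum surface interactions
only under structural assumptions such as periodicity
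(see, for instance, \cite{FS}).

We turn to the precise formulation.
Let $d\geq2$ and $\eps\geq0$, write points of~$\R^d$ as
$X=(x,y)\in\R^{d-1}\times\R$, and set
$$
  \Sigma:=\R^{d-1}\times\{-\eps,+\eps\}\,.
$$
Thus~$\Sigma$ consists of two hyperplanes if $\eps>0$ and of one if $\eps=0$.
To each \emph{site} $i=(n,y)\in\mathcal{I}:=\Z^{d-1}\times\{-\eps,+\eps\}$
we attach the \emph{cell} $Q_i:=(n+(0,1)^{d-1})\times\{y\}$.
The Hamiltonian is given formally by
\begin{equation}\label{Hamiltonian}
  H_\omega:=-\Delta+\sum_{i\in\mathcal{I}}\omega_i\,\delta_{Q_i}
  \qquad\mbox{in}\qquad L^2(\R^d)\,.
\end{equation}
Throughout the paper we assume that
\begin{itemize}
\item[(H1)]
the real random variables~$\omega_i$ are independent,
each of them has a density, and $|\omega_i|\leq\alpha_0$
with a constant~$\alpha_0$.
\end{itemize}
Our main result concerns positive energies.

\begin{theorem}\label{Thm.ac}
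Let $d\geq2$ and $\eps\geq0$.
Almost surely, the spectrum of~$H_\omega$ contains $[0,\infty)$
and is purely absolutely continuous there.
\end{theorem}

No smallness, sign, regularity or stationarity is required.
Let us stress that a homogeneous attractive layer
guides waves of every positive energy without any loss,
so nothing in the geometry forces a state of positive energy to leak.
The theorem says that disorder cannot trap these waves.

For negative energies we restrict ourselves to wires and assume that
\begin{itemize}
\item[(H2)]
the~$\omega_i$ have a common bounded density
whose support contains an interval.
\end{itemize}

\begin{theorem}\label{Thm.pp}
Let $d=2$, $\eps\geq0$ and assume~\emph{(H2)}.
Almost surely, the spectrum of~$H_\omega$ in $(-\infty,0)$ is pure point,
and every eigenfunction~$\psi$ satisfies $\e^{\nu|X|}\psi\in L^2(\R^2)$
with some $\nu>0$ depending on~$\psi$.
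\end{theorem}

Together the two theorems determine the spectrum completely.

\begin{corollary}\label{Cor.edge}
Under the hypotheses of Theorem~\ref{Thm.pp},
suppose that the minimum~$a$ of the support of the density is negative.
Let $E_0<0$ be the lowest eigenvalue of the operator in $L^2(\R)$
with a point interaction of strength~$a$ at each point of $\{-\eps,+\eps\}$.
Then, almost surely,
$$
  \overline{\sigma_\mathrm{p}(H_\omega)}=[E_0,0]\,,\qquad
  \sigma_\mathrm{ac}(H_\omega)=[0,\infty)\,,\qquad
  \sigma_\mathrm{sc}(H_\omega)=\varnothing\,.
$$
\end{corollary}

For $\eps>0$, the number~$E_0$ is the eigenvalue
of the colliding quantum dots of~\cite[Appendix]{KK}.
When the two layers collide their couplings add up,
and the sums again satisfy (H1) and (H2).
Hence the mobility edge stays at zero throughout the collision.
We make no claim about negative energies for $d\geq3$,
and we do not decide whether a part of the absolutely continuous spectrum
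describes propagation along~$\Sigma$.

The proof of Theorem~\ref{Thm.ac} rests on a new argument.
If singular spectrum were present, there would be, at a fixed energy,
a solution that sends no radiation to the bulk.
Moreover, it would survive changes of finitely many couplings,
provided that one more coupling is readjusted.
The usual way to exclude such a persistence is
the Fermi golden rule (\cf~\cite{AHS}),
but we do not know how to verify it in a random medium.
Instead, we continue the family of solutions \emph{globally},
by means of complex couplings,
up to a configuration that is constant in a box of size~$L$.
The Phragm\'en--Lindel\"of principle shows that
non-radiating sources still exist there
and are felt at a distance with a strength
at least polynomially small in~$L$.
On the other hand, an uncertainty principle
of Beurling's type (\cf~\cite{Koosis})
makes that strength smaller than any power of~$L$.
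The proof of Theorem~\ref{Thm.pp} adapts known ideas:
opaque barriers~\cite{SS,JM1},
fractional moments~\cite{AM,ASFH,AENSS}
and spectral averaging~\cite{SW,CH}.

The paper has the following structure.
Section~\ref{Sec.pre} collects facts about boundary values of the resolvent.
The continuation argument is given in an abstract form
in Section~\ref{Sec.abstract},
and the uncertainty principle in Section~\ref{Sec.dark}.
They are combined in Section~\ref{Sec.ac} to prove Theorem~\ref{Thm.ac}.
Theorem~\ref{Thm.pp} and Corollary~\ref{Cor.edge}
are proved in Section~\ref{Sec.pp}.
The barriers needed there are constructed explicitly in an appendix.

\section{Preliminaries}\label{Sec.pre}

A \emph{configuration} is a bounded real sequence
$\alpha=(\alpha_i)_{i\in\mathcal{I}}$.
We identify it with the function on~$\Sigma$ equal to~$\alpha_i$ on~$Q_i$.
The characteristic function of~$Q_i$ is denoted by~$\chi_i$,
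and $\chi_A:=\sum_{i\in A}\chi_i$.
Let $\tau:H^1(\R^d)\to L^2(\Sigma)$ be the trace.
We define~$H_\alpha$ as the self-adjoint operator associated with the closed form
$$
  \int_{\R^d}|\nabla\psi|^2+\int_\Sigma\alpha\,|\tau\psi|^2\,,
  \qquad\psi\in H^1(\R^d)
$$
(\cf~\cite{BEKS}).
In particular, $H_0=-\Delta$, and~$H_c$ with $c\in\R$ has a constant coupling.
The resolvent $R_\alpha(z):=(H_\alpha-z)^{-1}$
is regarded as a map from $H^{-1}(\R^d)$ to $H^1(\R^d)$, and we put
$
  G_\alpha(z):=\tau R_\alpha(z)\tau^*
$.
Inner products are antilinear in the first argument.
We have
\begin{gather}
  R_\beta-R_\alpha
  =R_\alpha\tau^*(\alpha-\beta)\tau R_\beta
  =R_\beta\tau^*(\alpha-\beta)\tau R_\alpha\,,
  \label{resolvent}
  \\
  \im\,(f,G_\alpha(z)f)=\im z\,\|R_\alpha(z)\tau^*f\|^2\,.
  \label{flux}
\end{gather}
An operator~$F$ is \emph{dissipative} if $\im F\geq0$.
For bounded dissipative~$F$,
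\begin{equation}\label{dissipative}
  \im\,(v,Fv)=0\qquad\Longrightarrow\qquad Fv=F^*v\,.
\end{equation}
The letter~$C$ stands for constants that may differ at each occurrence,
and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.
We shall use the following result.

\begin{proposition}[{\cite[Lem.~3.1]{AENSS}}]\label{Prop.weak}
Let~$A$ be a maximal dissipative operator in a separable Hilbert space
and let $M_1,M_2$ be Hilbert--Schmidt operators.
Then $M_1(A-v+\ii\eta)^{-1}M_2$ converges in the Hilbert--Schmidt norm
as $\eta\to0^+$ for almost every $v\in\R$, and
$$
  \big|\{v:\|M_1(A-v+\ii0)^{-1}M_2\|_\HS>t\}\big|
  \leq C\,t^{-1}\,\|M_1\|_\HS\|M_2\|_\HS
$$
for all $t>0$, with a universal constant~$C$.
\end{proposition}

Put $\varrho(X):=(1+|X|)^{-d}$ and introduce the compact operator
$J\psi:=(\varrho\psi,\varrho\,\tau\psi)$
from $H^1(\R^d)$ to $L^2(\R^d)\oplus L^2(\Sigma)$.
We say that~$\alpha$ is \emph{regular at} $E\in\R$ if the limit
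$$
  \mathcal{R}_\alpha(E):=\lim_{\eta\to0^+}JR_\alpha(E+\ii\eta)J^*
$$
exists in the operator norm.

\begin{lemma}\label{Lem.regular}
Every configuration~$\alpha$ is regular at almost every~$E$.
For a bounded interval~$I$ there is a constant~$C$,
depending only on $d$, $\eps$, $I$ and a bound on $\|\alpha\|_\infty$, such that
$$
  \big|\{E\in I:\|\mathcal{R}_\alpha(E)\|>t\}\big|\leq C/t
  \qquad\mbox{for}\quad t\geq C\,.
$$
\end{lemma}
\begin{proof}
Let~$\Pi$ be the spectral projection of~$H_\alpha$ on $(-\infty,\sup I+1]$.
The operator $J(1-\Pi)R_\alpha(z)J^*$ is analytic and uniformly bounded near~$I$.
By Proposition~\ref{Prop.weak}, it remains to bound $\|J\Pi\|_\HS$.
If $\|\alpha\|_\infty\leq b$, then
$|\e^{-H_\alpha}\psi|\leq\e^{-H_{-b}}|\psi|$,
and separation of variables shows that $\e^{-H_{-b}}$ maps~$L^2$ to~$L^\infty$.
Hence $\Pi=\e^{-H_\alpha}\e^{H_\alpha}\Pi$ and $\tau\Pi$
are bounded from $L^2(\R^d)$ to $L^\infty(\R^d)$ and $L^\infty(\Sigma)$,
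respectively, uniformly in~$\alpha$.
Multiplication by the square-integrable weight~$\varrho$
turns them into Hilbert--Schmidt operators.
\end{proof}

For non-real~$z$, the operator $JR_\alpha(z)J^*$ depends continuously on~$z$
and on~$\alpha$ (in the product topology on bounded sets).
Consequently, all the sets of energies and configurations
to which we apply Fubini's theorem are Borel.

Let~$\alpha$ be regular at~$E$ and let $f\in L^2(\Sigma)$ have bounded support.
Then $R_\alpha(E+\ii\eta)\tau^*f$ converges in~$L^2_\mathrm{loc}$,
and by Caccioppoli's inequality in~$H^1_\mathrm{loc}$,
to a weak solution of $(H_\alpha-E)\psi=\tau^*f$.
We denote this solution by $R_\alpha(E)\tau^*f$ and its trace by $G_\alpha(E)f$.
The compression of $G_\alpha(E)$ to finitely many cells
is compact and dissipative.

Suppose that~$\beta$ differs from~$\alpha$ at finitely many sites,
and let $\mathcal{X}_\beta$ be the space of solutions of
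\begin{equation}\label{solutions}
  \phi=G_\alpha(E)(\alpha-\beta)\phi\,,\qquad\varrho\,\phi\in L^2(\Sigma)\,.
\end{equation}
By~\eqref{resolvent} and the Fredholm alternative,
$\beta$~is regular at~$E$ if and only if $\mathcal{X}_\beta=\{0\}$.
By~\eqref{resolvent} again, $\mathcal{X}_\beta$ does not change
if~$\alpha$ is replaced by another configuration
that is regular at~$E$ and differs from~$\alpha$ at finitely many sites.
We call a site~$o$ \emph{resonant for} $(E,\alpha)$
if~$\alpha$ is regular at~$E$ but $\alpha+w\chi_o$ is not, for some $w\in\R$.
For regular~$\alpha$ this means that $\chi_oG_\alpha(E)\chi_o$
has a non-zero real eigenvalue, namely $-1/w$.

Finally, for $f\in L^2(Q_i)$, let $\mu_{\alpha,f}$ be the measure
representing the Herglotz function $z\mapsto(f,G_\alpha(z)f)$.
It is equivalent to the spectral measure of~$H_\alpha$
for the vector $R_\alpha(\ii)\tau^*f$.
We fix a countable dense subset of each $L^2(Q_i)$
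and denote the union of these subsets by~$\mathcal{F}$.
The next lemma is standard.

\begin{lemma}\label{Lem.averaging}
\emph{(i)} For $f\in L^2(Q_i)$ and a Borel set $S\subset\R$,
$$
  \int_\R\mu_{\alpha+w\chi_i,f}(S)\,\D w\leq|S|\,\|f\|^2\,.
$$
\emph{(ii)} On the orthogonal complement of the reducing subspace generated by
the vectors $R_\alpha(\ii)\tau^*f$, $f\in\mathcal{F}$,
the operator~$H_\alpha$ is non-negative and absolutely continuous.
\end{lemma}
\begin{proof}
Let $\im z>0$ and $N:=\chi_iG_\alpha(z)\chi_i$.
The same compression for $\alpha+w\chi_i$ is $N_w=(1+wN)^{-1}N$.
If $\im w<0$, the dissipativity of~$N$ gives
$\im\,(f,N_wf)\geq|\im w|\,\|N_wf\|^2$.
Thus $w\mapsto(f,N_{-w}f)$ is a Herglotz function bounded by $\|f\|^2/\im w$,
whence $\int_\R\im\,(f,N_wf)\,\D w\leq\pi\|f\|^2$.
Stieltjes inversion yields~(i).
A vector~$\psi$ from the complement in~(ii) satisfies $\tau R_\alpha(z)\psi=0$
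for all non-real~$z$, so $R_\alpha(z)\psi=R_0(z)\psi$ by~\eqref{resolvent}.
\end{proof}

\section{Persistent real eigenvalues}\label{Sec.abstract}

In this section we consider a compact dissipative operator
$$
  F=\begin{pmatrix}N&B\\B'&M\end{pmatrix}
$$
in an orthogonal sum $\mathcal{K}_0\oplus\mathcal{K}_1$
of separable Hilbert spaces.
Let~$P$ be the orthogonal projection in~$\mathcal{K}_0$
onto the closed span of those eigenvectors of~$N$
that belong to real eigenvalues, zero included.
Applying~\eqref{dissipative} to these eigenvectors, we get
\begin{equation}\label{reduce}
  PN=NP=N^*P\,,\qquad B'P=B^*P\,.
\end{equation}
We study the equation $\xi=F(s\oplus t)\xi$ with real parameters $s,t$.
The point of the following result is that
information about solutions near $t=1$
is transferred to the operator~$N$, which describes the equation at $t=0$.

\begin{proposition}\label{Prop.abstract}
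Let $(s_n,t_n)\in\R^2$ converge to $(s_*,1)$, with $t_n\neq1$,
and let each of the equations $\xi=F(s_n\oplus t_n)\xi$
have a non-zero solution.
If $2|s_*|\,\|NP\|<1$, then $\xi=F(s_*\oplus1)\xi$
has a solution $\xi=(\xi_0,\xi_1)$ with $\xi_1\neq0$ and
\begin{equation}\label{abstract}
  \|\xi_0\|\leq2\,\|PB\|_\HS\,\|\xi_1\|\,.
\end{equation}
\end{proposition}
\begin{proof}
The real eigenvalues of~$N$ are at most $\|NP\|$ in modulus,
so $1-sN$ is invertible for~$s$ near~$s_*$.
Let~$\xi^n$ be normalised solutions.
By compactness, we may assume that they converge
to a non-zero solution~$\xi$ of the limiting equation.
We have $\xi_1\neq0$, since otherwise $\xi_0=s_*N\xi_0$.
We may also assume that $\xi_0\neq0$ and that~$PB$ is Hilbert--Schmidt.

\medskip\noindent\emph{Step 1: the slope.}
Put $S:=s_*\oplus1$ and $S_n:=s_n\oplus t_n$.
The number $(S\xi,FS\xi)=(S\xi,\xi)$ is real,
so $F^*S\xi=\xi$ by~\eqref{dissipative}.
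Hence $(S\xi,\xi^n)=(S\xi,FS_n\xi^n)=(\xi,S_n\xi^n)$, that is,
$$
  (s_n-s_*)\,(\xi_0,\xi_0^n)+(t_n-1)\,(\xi_1,\xi_1^n)=0\,.
$$
For $\zeta_n:=1/t_n$ we obtain $s_n\neq s_*$ for large~$n$ and
\begin{equation}\label{slope}
  \frac{\zeta_n-1}{s_n-s_*}\longrightarrow
  q:=\frac{\|\xi_0\|^2}{\|\xi_1\|^2}\,.
\end{equation}
Eliminating~$\xi_0^n$, we see that~$\zeta_n$ is an eigenvalue of $M(s_n)$, where
$$
  M(s):=M+sB'(1-sN)^{-1}B\,.
$$

\noindent\emph{Step 2: the function $M(s)$.}
Let~$\mathcal{P}$ be the discrete set of those $s\in\C$
for which $1/s$ or $1/\bar s$ is an eigenvalue of~$N$.
The compact operator $M(s)$ is analytic outside~$\mathcal{P}$
and also for $\im s>0$.
For $v:=(s(1-sN)^{-1}Be,e)$ one has
$$
  (v,Fv)=\bar s\,\|(1-sN)^{-1}Be\|^2+(e,M(s)e)\,,
$$
so $M(s)$ is dissipative for $\im s\geq0$, wherever it is defined.
By~\eqref{reduce}, $M(s)=M_\mathrm{c}(s)+M_\mathrm{d}(s)$ with
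$$
  M_\mathrm{c}(s):=M+sB'(1-sN)^{-1}(1-P)B\,,\qquad
  M_\mathrm{d}(s):=s\,(PB)^*(1-sN)^{-1}PB\,.
$$
The function
\begin{equation}\label{h}
  h(s):=\tr\im M_\mathrm{d}(s)=\im s\,\|(1-sN)^{-1}PB\|_\HS^2
\end{equation}
is harmonic and non-negative for $\im s>0$.
The function~$M_\mathrm{c}$ is built in the same way as $M(s)$,
from the compression of~$F$ to $\ran(1-P)\oplus\mathcal{K}_1$.
Since~$N$ has no real eigenvalues in $\ran(1-P)$,
it is continuous and dissipative in the closed upper half-plane.
By~\eqref{dissipative}, the restriction of~$N$ to $\ran(1-P)$ has dense range.
Therefore the contractions $(1-\ii RN)^{-1}(1-P)$
tend strongly to zero as $R\to+\infty$.
As~$B$ is compact, $\|M_\mathrm{c}(\ii R)\|=o(R)$.
Harnack's inequality for the functions $\im\,(e,M_\mathrm{c}(s)e)$ now gives
\begin{equation}\label{growth}
  \|\im M_\mathrm{c}(R\e^{\ii\theta})\|
  \leq\frac{2\,\|M_\mathrm{c}(\ii R)\|}{\sin\theta}
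  =\frac{o(R)}{\sin\theta}\,,\qquad0<\theta<\pi\,.
\end{equation}

\noindent\emph{Step 3: a subharmonic function.}
Let~$\mathcal{S}$ be the set of pairs $(s,\zeta)$ such that
$s\notin\mathcal{P}$ and~$\zeta$ is a non-zero eigenvalue of $M(s)$.
Near each of its points $(s_0,\zeta_0)$,
the set~$\mathcal{S}$ is the zero set of an analytic function
and a finite union of Puiseux branches $u\mapsto(s_0+u^p,\zeta(u))$
(\cf~\cite[Secs.~II.1, VII.1.3]{Kato}).
The same is true of its complex conjugate~$\overline{\mathcal{S}}$.
Locally, a branch of~$\mathcal{S}$ either lies in~$\overline{\mathcal{S}}$
or meets it at most at its centre.
Let~$Z$ be the set of non-isolated points
of $\mathcal{S}\cap\overline{\mathcal{S}}$.
It is closed in $(\C\setminus\mathcal{P})\times(\C\setminus\{0\})$,
and each of its points is the centre of a branch contained in~$Z$.
Consequently,
$$
  g(s):=\max\big(\{0\}\cup\{\im\zeta:(s,\zeta)\in Z\}\big)
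$$
is upper semicontinuous in $\C\setminus\mathcal{P}$.
Averaging over a branch shows that it has the local sub-mean value property,
so it is subharmonic.
If~$s$ is real and $(s,\zeta)\in Z$, then both~$\zeta$ and~$\bar\zeta$
are eigenvalues of the dissipative operator $M(s)$.
Thus $g=0$ on $\R\setminus\mathcal{P}$.

For $\im s>0$, testing $M(s)$ on an eigenvector gives
$g-h\leq\|\im M_\mathrm{c}\|$.
Hence $g-h$ is bounded from above in each half-disc $\{|s|<R,\ \im s>0\}$,
and the finitely many points of~$\mathcal{P}$ may be ignored
in the maximum principle (\cf~\cite[Thm.~3.6.9]{Ransford}).
Seen from a fixed point, the harmonic measure of the arc
is bounded by $CR^{-1}\sin\theta\,\D\theta$.
Using~\eqref{growth} and letting $R\to\infty$, we conclude that
\begin{equation}\label{PL}
  g(s)\leq h(s)\qquad\mbox{for}\quad\im s>0\,,\ s\notin\mathcal{P}\,.
\end{equation}

\noindent\emph{Step 4: conclusion.}
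The real points $(s_n,\zeta_n)$ belong to $\mathcal{S}\cap\overline{\mathcal{S}}$
and converge to $(s_*,1)$.
Infinitely many of them lie on one branch, which is therefore contained in~$Z$.
By~\eqref{slope}, its Puiseux expansion begins with $\zeta=1+q\,(s-s_*)$.
Hence $g(s_*+\ii y)\geq qy+o(y)$ as $y\to0^+$,
while $h(s_*+\ii y)\leq4y\,\|PB\|_\HS^2$ for small~$y$ by~\eqref{h}.
Now~\eqref{abstract} follows from~\eqref{PL}.
\end{proof}

\section{Non-radiating sources}\label{Sec.dark}

Fix a site~$o$. After a translation we may assume that $o=(0,y_0)$. We set
$$
  \Lambda_L:=\{(n,y)\in\mathcal{I}:|n|_\infty\leq L\}\,,\qquad
  D:=(-1,2)^{d-1}\times(-\eps-1,\eps+1)\,,
$$
so that $D\cap\Sigma$ is covered by the closed cells of~$\Lambda_1$.
Given $c\in\R$, an energy $E>0$ is called \emph{admissible}
if it is not an eigenvalue of the Dirichlet realisation of~$H_c$ in~$D$
and if $\sin(2\eps\sqrt E)\neq0$ in the case $\eps>0$.
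Only countably many energies are excluded.

In this section~$c$ and an admissible~$E$ are fixed.
We consider uniformly bounded configurations~$\beta_L$ and $V_L\geq0$
such that, for all large integers~$L$,
\begin{equation}\label{setting}
\begin{gathered}
  \beta_L=c\ \mbox{ on }\Lambda_L\,,\qquad
  V_L=0\ \mbox{ outside }\Lambda_L\setminus\Lambda_1\,,
  \\
  \beta_L\mbox{ is regular at }E\,,\qquad
  \|\mathcal{R}_{\beta_L}(E)\|\leq L^2\,.
\end{gathered}
\end{equation}
Put $N_L:=\chi_oG_{\beta_L}(E)\chi_o$ and
$B_L:=\chi_oG_{\beta_L}(E)V_L^{1/2}$,
and let~$P_L$ be the projection associated with~$N_L$
as in Section~\ref{Sec.abstract}.
We first show that the range of~$P_L$ is almost orthogonal to smooth functions.

\begin{lemma}\label{Lem.uncertainty}
For every $k\geq1$ there is a constant~$C_k$ such that, for all large~$L$
and all $\Phi\in C^k(\overline{Q_o})$,
$$
  \|P_L\Phi\|_{L^2(Q_o)}\leq C_k\,L^{-k/4}\,\|\Phi\|_{C^k(\overline{Q_o})}\,.
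$$
\end{lemma}
\begin{proof}
Let $f\in\ran P_L$, $\|f\|=1$, and
$\psi_\eta:=R_{\beta_L}(E+\ii\eta)\tau^*f$.
By~\eqref{flux} and~\eqref{reduce},
\begin{equation}\label{no.flux}
  \eta\,\|\psi_\eta\|^2\longrightarrow\im\,(f,N_Lf)=0
  \qquad\mbox{as}\quad\eta\to0^+\,.
\end{equation}
We have $\psi_\eta=R_0(E+\ii\eta)\tau^*\sigma_\eta$
with $\sigma_\eta:=f-\beta_L\tau\psi_\eta$.
After the Fourier transform in~$x$, this reads
\begin{equation}\label{Fourier}
  \hat\psi_\eta(p,y)=\frac{\ii}{2\kappa}\sum_{y'\in\{-\eps,+\eps\}}
  \e^{\ii\kappa|y-y'|}\,\hat\sigma_\eta(p,y')\,,\qquad
  \kappa^2=E+\ii\eta-|p|^2\,,\quad\im\kappa>0\,.
\end{equation}
For $\eps>0$, the amplitudes of the waves $\e^{\ii\kappa|y|}$
in the two half-spaces $\pm y>\eps$ are obtained from
$\hat\sigma_\eta(p,\pm\eps)$ by a matrix whose determinant
is a non-zero multiple of $\sin(2\eps\kappa)$.
Moreover, $\eta=2\operatorname{Re}\kappa\,\im\kappa$.
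Since~$E$ is admissible, there is $r>0$, depending only on~$E$ and~$\eps$,
such that
$$
  |\hat\sigma_\eta(p,\cdot)|^2\leq
  C\,\eta\int_{|y|>\eps}|\hat\psi_\eta(p,y)|^2\,\D y
  \qquad\mbox{for $|p|<r$ and small~$\eta$.}
$$
The same is obviously true for $\eps=0$.
By~\eqref{no.flux}, $\hat\sigma_\eta\to0$ in $L^2(\{|p|<r\})$.
By~\eqref{Fourier}, so does the Fourier transform of $\tau\psi_\eta$,
and hence that of
$$
  f-(\beta_L-c)\,\tau\psi_\eta=\sigma_\eta+c\,\tau\psi_\eta\,.
$$
The function $\beta_L-c$ vanishes for $|x|<L$.
Let~$\vartheta$ be a Schwartz function on the hyperplane containing~$Q_o$,
with Fourier transform supported in $\{|p|<r\}$.
Letting $\eta\to0^+$ and using~\eqref{setting}, we arrive at
\begin{equation}\label{gap}
  |(\vartheta,f)|\leq C\,L^2\,\|\varrho^{-1}\vartheta\|_{L^2(\{|x|\geq L\})}\,.
\end{equation}

Fix a Schwartz function~$\gamma$ with Fourier transform supported in $\{|p|<r\}$,
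such that $|\gamma(x)|\leq C\e^{-|x|^{1/2}}$
and $\gamma\neq0$ on~$\overline{Q_o}$.
One can take for~$\hat\gamma$ a non-negative even function
of Gevrey class~$3/2$ with a small support.
By Jackson's theorem there is a polynomial~$\pi$ of degree $n\leq L^{1/4}$ with
$$
  \|\Phi/\gamma-\pi\|_{C^0(\overline{Q_o})}\leq C_k\,L^{-k/4}\,\|\Phi\|_{C^k}\,.
$$
Chebyshev's inequality for polynomials,
applied on the lines through the centre of~$Q_o$, gives
$|\pi(x)|\leq(C+C|x|)^n\,\|\pi\|_{C^0(\overline{Q_o})}$.
For $\vartheta:=\pi\gamma$ and large~$L$,
the right hand side of~\eqref{gap} is therefore at most
$C_k\,\e^{-\sqrt L/2}\|\Phi\|_{C^k}$.
Thus $|(\Phi,f)|\leq C_kL^{-k/4}\|\Phi\|_{C^k}$, as claimed.
\end{proof}

\begin{proposition}\label{Prop.small}
As $L\to\infty$, we have $\|N_LP_L\|\to0$
and $\|P_LB_L\|_\HS=O(L^{-m})$ for every~$m$.
\end{proposition}
\begin{proof}
Let~$\Psi$ be a weak solution of $(H_c-E)\Psi=0$ in~$D$.
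The equation is invariant under translations in~$x$,
so difference quotients and Caccioppoli's inequality yield, for every~$k$,
\begin{equation}\label{tangential}
  \|\tau\Psi\|_{H^k(Q_o)}\leq C_k\,\|\Psi\|_{L^2(D)}\,.
\end{equation}
This applies to $\Psi=R_{\beta_L}(E)\tau^*V_L^{1/2}f$,
for which $\|\Psi\|_{L^2(D)}\leq CL^{d+2}\|f\|$ by~\eqref{setting}.
Hence~$B_L$ maps to $H^{k+2d}(Q_o)$ with norm $O(L^{d+2})$.
The embedding $H^{k+2d}(Q_o)\subset H^{k+d}(Q_o)$ is Hilbert--Schmidt,
and $H^{k+d}(Q_o)\subset C^k(\overline{Q_o})$.
Lemma~\ref{Lem.uncertainty} gives $\|P_LB_L\|_\HS=O(L^{d+2-k/4})$
with~$k$ arbitrary.

For $f\in L^2(Q_o)$, let $\Psi_f\in H_0^1(D)$ solve $(H_c-E)\Psi_f=\tau^*f$ in~$D$.
The operator $N^Df:=\chi_o\tau\Psi_f$ is compact and independent of~$L$.
We apply~\eqref{tangential} to $R_{\beta_L}(E)\tau^*f-\Psi_f$,
whose norm in $L^2(D)$ is at most $CL^2\|f\|$,
and obtain $\|P_L(N_L-N^D)\|\to0$ as above.
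By Lemma~\ref{Lem.uncertainty}, $P_L\to0$ strongly,
so $\|P_LN^D\|\to0$ as well.
Finally, $N_LP_L=P_LN_L$.
\end{proof}

\section{The positive spectrum}\label{Sec.ac}

We keep the site~$o$ fixed.
For $K>0$, let~$\mathcal{B}_K$ be the set of pairs $(E,\alpha)$ with $E>0$
such that~$\alpha$ is regular at~$E$
but $\alpha+w\chi_o$ is not, for some $w\in[-K,K]$.
Proposition~\ref{Prop.abstract} takes the following form.

\begin{lemma}\label{Lem.transfer}
Let~$\alpha$ be regular at~$E$, let $A\not\ni o$ be a finite set of sites
and let $c>\max_{i\in A}\alpha_i$.
Let~$\beta$ be equal to~$c$ on $A\cup\{o\}$ and to~$\alpha$ elsewhere,
and assume that~$\beta$ is regular at~$E$.
Put
$$
  V:=(c-\alpha)\chi_A\,,\qquad
  N:=\chi_oG_\beta(E)\chi_o\,,\qquad
  B:=\chi_oG_\beta(E)V^{1/2}\,,
$$
and let~$P$ be associated with~$N$ as in Section~\ref{Sec.abstract}.
Suppose that
\begin{equation}\label{ray}
  \big(E,\alpha+(1-t_n)V\big)\in\mathcal{B}_K
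  \quad\mbox{for some sequence}\quad1\neq t_n\to1
\end{equation}
and that $2(K+|c-\alpha_o|)\,\|NP\|<1$.
Then there are $w\in[-K,K]$ and $\phi\in\mathcal{X}_{\alpha+w\chi_o}$ with
\begin{equation}\label{transfer}
  0<\|\chi_o\phi\|\leq2\,\|PB\|_\HS\,\|V^{1/2}\phi\|\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $\alpha+(1-t)V+w\chi_o=\beta-s\chi_o-tV$ with $s:=c-\alpha_o-w$.
By~\eqref{solutions}, the space~$\mathcal{X}$ of this configuration
consists of the solutions of $\phi=G_\beta(E)(s\chi_o+tV)\phi$.
The map $\phi\mapsto\xi:=(\chi_o\phi,V^{1/2}\phi)$ identifies it
with the space of solutions of $\xi=F(s\oplus t)\xi$, where
$$
  F:=(\chi_o+V^{1/2})\,G_\beta(E)\,(\chi_o+V^{1/2})
$$
acts in the $L^2$-space of the cells of $\{o\}\cup A$.
By~\eqref{ray}, there are non-zero solutions
for $t=t_n$ and some $w=w_n\in[-K,K]$.
We pass to a subsequence along which~$w_n$ converges
and apply Proposition~\ref{Prop.abstract}.
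The resulting $\phi\neq0$ satisfies $\phi=-wG_\alpha(E)\chi_o\phi$,
so $\chi_o\phi\neq0$.
\end{proof}

Condition~\eqref{ray} is the place where the densities are used.
As~$t$ varies, the couplings $c-t(c-\alpha_i)$, $i\in A$,
move along a ray issuing from $(c,\dots,c)$.
By polar coordinates and Lebesgue's density theorem,
almost every point of a Borel subset of~$\R^A$
is a limit of other points of this subset lying on the same ray.
Thus, if the couplings in~$A$ are random as in~(H1) and $c>\alpha_0$,
then~\eqref{ray} holds for almost every $(E,\alpha)\in\mathcal{B}_K$.

\begin{proposition}\label{Prop.resonant}
For almost every pair $(E,\omega)$ with $E>0$, the site~$o$ is not resonant.
\end{proposition}
\begin{proof}
Suppose the contrary, so that some~$\mathcal{B}_K$ has positive measure.
Let $\omega^{c,L}$ be the configuration equal to~$c$ on~$\Lambda_L$
and to~$\omega$ elsewhere.

\medskip\noindent\emph{Step 1: the neighbours of~$o$.}
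We claim that~$o$ is resonant for $(E,\omega^{c,1})$
for almost all $(E,\omega)\in\mathcal{B}_K$ and almost all $c>\alpha_0$.
We use Lemma~\ref{Lem.transfer} with $\alpha=\omega$,
$A=\Lambda_1\setminus\{o\}$ and $\beta=\omega^{c,1}$.
For almost all triples $(E,\omega,c)$ in question,
$\beta$~is regular and~\eqref{ray} holds.
If~$o$ is not resonant for $(E,\beta)$, then $\ran P=\ker N$,
and~\eqref{transfer} forces $PB\neq0$.
By~\eqref{reduce}, there is then $f\in L^2(Q_o)$ such that
$\phi:=G_\beta(E)f$ satisfies
\begin{equation}\label{exceptional}
  \chi_o\phi=0\,,\qquad\chi_A\phi\neq0\,.
\end{equation}
It suffices to show that, for given $(E,\omega)$,
this can happen for at most countably many~$c$.
Let~$f'$ and~$\phi'$ correspond to another such value~$c'$.
By~\eqref{resolvent},
$\phi'=G_\beta(E)\big(f'+(c-c')\chi_A\phi'\big)$.
Since $(f,G_\beta(E)f)=0$, we can apply~\eqref{dissipative}
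to the compression of $G_\beta(E)$ to~$\Lambda_1$ and get
$$
  0=(f,\phi')=\big(\phi,f'+(c-c')\chi_A\phi'\big)
  =(c-c')\,(\chi_A\phi,\chi_A\phi')\,.
$$
The non-zero vectors $\chi_A\phi$ belonging to different values of~$c$
are thus orthogonal, and the claim follows by separability.

\medskip\noindent\emph{Step 2: a large box.}
By Step~1, we can fix $c>\alpha_0$ and a new~$K$ such that
the set of $(E,\omega)$ with $(E,\omega^{c,1})\in\mathcal{B}_K$
has positive measure.
Put
$$
  \alpha:=\omega^{c,1}\,,\qquad A_L:=\Lambda_L\setminus\Lambda_1\,,\qquad
  \beta_L:=\omega^{c,L}\,,\qquad V_L:=(c-\omega)\chi_{A_L}\,.
$$
For almost every point of this set,
$E$~is admissible and~\eqref{ray} holds with $V=V_L$ for all $L\geq2$.
Moreover, \eqref{setting} holds for all large~$L$,
by Lemma~\ref{Lem.regular} and the Borel--Cantelli lemma in the variable~$E$.
Fix such a point.
By Proposition~\ref{Prop.small}, $2K\|N_LP_L\|<1$ for large~$L$,
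so Lemma~\ref{Lem.transfer} provides $w_L\in[-K,K]$ and~$\phi_L$
satisfying~\eqref{transfer}.
Since $\phi_L=-w_LG_\alpha(E)\chi_o\phi_L$ and~$\alpha$ does not depend on~$L$,
$$
  \|V_L^{1/2}\phi_L\|\leq CL^d\,\|\varrho\,\phi_L\|
  \leq CL^d\,\|\chi_o\phi_L\|\,.
$$
Now~\eqref{transfer} gives $1\leq CL^d\,\|P_LB_L\|_\HS$,
which contradicts Proposition~\ref{Prop.small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.ac}]
Weyl sequences supported far from~$\Sigma$ show that
$[0,\infty)\subset\sigma(H_\omega)$.
Let $f\in\mathcal{F}\cap L^2(Q_o)$.
By Lemma~\ref{Lem.regular} and Proposition~\ref{Prop.resonant},
for almost every~$\omega$ there is a Lebesgue null set $\mathcal{N}\ni0$
such that $\omega+w\chi_o$ is regular at~$E$
for \emph{all} $w\in\R$ and all $E\in[0,\infty)\setminus\mathcal{N}$.
The singular part of a measure is carried by the set
where its Poisson integral tends to infinity.
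Hence the singular part of $\mu_{\omega+w\chi_o,f}$ on $[0,\infty)$
is carried by~$\mathcal{N}$.
By Lemma~\ref{Lem.averaging}(i), it vanishes for almost every~$w$.
Since~$\omega_o$ has a density and is independent of the other couplings,
$\mu_{\omega,f}$ is almost surely absolutely continuous on $[0,\infty)$.
The site~$o$ was arbitrary and~$\mathcal{F}$ is countable,
so Lemma~\ref{Lem.averaging}(ii) completes the proof.
\end{proof}\section{The negative spectrum}\label{Sec.pp}

From now on $d=2$ and (H2) holds.
Fix an interior point~$c$ of the support of the density,
and an energy $E<0$ outside the countable set of Lemma~\ref{Lem.Bragg} below.
We work at $z=E+\ii\eta$ with $0<\eta\leq\eta_0$, where~$\eta_0$ is small.
The argument~$z$ is omitted, and all constants are independent of~$\eta$.
Sites are compared through their horizontal labels,
which gives a meaning to $i<k$ and $k-i$.
An \emph{interval}~$S$ is the set of all sites
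with labels in a finite or infinite interval of~$\Z$.

\subsection{Fractional moments}

The kernel of~$G_0$ is $(2\pi)^{-1}K_0(\sqrt{-z}\,|X-X'|)$,
where~$K_0$ is the Macdonald function. Hence
\begin{equation}\label{free}
  \|\chi_iG_0\chi_k\|_\HS\leq C\e^{-\kappa|i-k|}\,,
  \qquad\kappa:=\sqrt{|E|}/2\,.
\end{equation}
For an interval~$S$ we put
$$
  \omega_S:=\omega\chi_S\,,\quad G_S:=G_{\omega_S}\,,\quad
  T_S:=\omega_S-\omega_SG_S\,\omega_S\,,\quad
  t_S(i,k):=\|\chi_iT_S\chi_k\|\,.
$$
Note that $t_S(i,k)=t_S(k,i)$,
because~$H_{\omega_S}$ commutes with complex conjugation.
By~\eqref{resolvent}, we have $G_S=G_0-G_0T_SG_0$ and
$T_S=\omega_S(1-G_0T_S)=(1-T_SG_0)\,\omega_S$.
If~$S$ is cut into two intervals~$S_-$ and~$S_+$, it follows that
$\chi_{S_-}T_S=T_{S_-}(1-G_0\chi_{S_+}T_S)$.
This identity and its mirror image give
\begin{equation}\label{cut}
  \chi_{S_-}T_S\chi_{S_+}
  =-T_{S_-}G_0\,\chi_{S_+}T_S\chi_{S_+}
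  =-\chi_{S_-}T_S\chi_{S_-}G_0\,T_{S_+}\,.
\end{equation}

\begin{lemma}\label{Lem.apriori}
Let $0<p\leq1/2$.
For all intervals~$S$, all $j,j'\in S$ and all sites $l,l'$,
\begin{gather}
  \Ex\Big(\|\chi_lG_0\chi_jT_S\chi_{j'}G_0\chi_{l'}\|^p\,\Big|\,
  \omega_i,\ i\neq j,j'\Big)
  \leq C\e^{-\kappa p(|l-j|+|l'-j'|)}\,,
  \label{apriori1}
  \\
  \Ex\,\|\chi_lG_S\chi_{l'}\|^p+\Ex\,t_S(l,l')^p\leq C\,.
  \label{apriori2}
\end{gather}
The only properties of the law of~$\omega$ that enter~$C$ are~$\alpha_0$
and a bound on the conditional density of any one or two couplings
given all the others.
\end{lemma}
\begin{proof}
Let $\chi:=\chi_{\{j,j'\}}$ and $N:=\chi G_S\chi$.
By~\eqref{flux}, $\im\,(f,Nf)>0$ for $f\neq0$,
so $A:=-N^{-1}$ is maximal dissipative.
Increasing the couplings at the sites $j,j'$ by a common number~$v$
replaces~$N$ by $-(A-v)^{-1}$.
We apply Proposition~\ref{Prop.weak} with
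$M_1=\chi_lG_0\chi_j$ and $M_2=\chi_{j'}G_0\chi_{l'}$.
Since $p<1$, it bounds the integral of
$\|M_1G_SM_2\|^p$ over a bounded range of~$v$
by $C\|M_1\|_\HS^p\|M_2\|_\HS^p$.
Integrating over $\omega_j-\omega_{j'}$ if $j\neq j'$
and using~\eqref{free}, we get~\eqref{apriori1}.
Summation over $j,j'$ in $G_S=G_0-G_0T_SG_0$ yields~\eqref{apriori2}.
\end{proof}

For $n\in\Z$, let $u_p(n)$ be the supremum of $\Ex\,t_S(i,k)^p$
over all intervals~$S$, all $i,k\in S$ with $k-i\geq n$,
and all $\eta\in(0,\eta_0]$.
It is a bounded non-increasing function of~$n$.

\begin{lemma}\label{Lem.decay}
We have $u_{1/4}(n)\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem.Bragg}, there is a configuration~$\alpha^*$
with values in the support of the density
such that $1+\alpha^*G_0(E)$ is boundedly invertible.
Conjugation by $\e^{\pm\gamma x}$ changes~$G_0$ by $O(\gamma)$ in norm,
and $G_\alpha=G_0(1+\alpha G_0)^{-1}$.
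Hence, for small $\delta_0,\eta_0,\gamma>0$,
\begin{equation}\label{CT}
  \|\chi_jG_\alpha\chi_{j'}\|\leq C\e^{-\gamma|j-j'|}
  \qquad\mbox{whenever}\quad\|\alpha-\alpha^*\|_\infty\leq\delta_0\,.
\end{equation}
Decreasing~$\delta_0$, we may assume that each event
$|\omega_j-\alpha_j^*|<\delta_0$ has probability in $[p_0,1/2]$,
with $p_0>0$ independent of~$j$.

Fix an integer~$r$ and choose as many disjoint blocks of $4r+1$ consecutive labels
as fit strictly between~$i$ and~$k$.
Call a block a \emph{barrier} if $|\omega_j-\alpha_j^*|<\delta_0$ at all its sites.
The probability that there is no barrier tends to zero as $k-i\to\infty$.
By~\eqref{apriori2} and the Schwarz inequality,
so does the contribution of this event to $\Ex\,t_S(i,k)^{1/4}$.

Now let~$\Ex'$ be the expectation conditioned on the event
that a given block, centred at~$m$, is the first barrier.
When all but one or two couplings are fixed,
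the values of the remaining ones compatible with this event
form either the empty set or a set of probability at least~$p_0^2$.
Therefore Lemma~\ref{Lem.apriori} holds for~$\Ex'$,
with a constant independent of~$r$ and~$m$.
Let~$\alpha$ be equal to~$\omega$ on the block and to~$\alpha^*$ elsewhere.
From $G_S=G_\alpha-G_\alpha(\omega_S-\alpha)G_S$ and~\eqref{CT} we get,
for $|j-m|\leq r$,
$$
  t_S(j,k)\leq C\e^{-\gamma r}
  +C\sum_{|j'-m|>2r}\e^{-\gamma|j-j'|}\,\|\chi_{j'}G_S\chi_k\|\,,
$$
so that $\Ex'\,t_S(j,k)^{1/2}\leq C\e^{-\gamma r/2}$.
Cutting~$S$ after~$m$ and using~\eqref{cut}, we have
$$
  t_S(i,k)\leq C\sum_{l\leq m<j}
  t_{S_-}(i,l)\,\e^{-\kappa(j-l)}\,t_S(j,k)\,.
$$
The Schwarz inequality gives
$\Ex'\,t_S(i,k)^{1/4}\leq C(\e^{-\gamma r/4}+\e^{-\kappa r/4})$.
The same bound thus holds for $\limsup_{n\to\infty}u_{1/4}(n)$,
and~$r$ is arbitrary.
\end{proof}

In one dimension, any decay improves itself to an exponential one.

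\begin{proposition}\label{Prop.moments}
There are $C,\nu_0>0$ such that
$\Ex\,\|\chi_kG_\omega\chi_i\|^{1/8}\leq C\e^{-\nu_0|k-i|}$
for all sites $i,k$ and all $\eta\in(0,\eta_0]$.
\end{proposition}
\begin{proof}
Let $p:=1/8$.
Put $b(n):=u_p(n)$ for $n\geq1$ and $b(n):=1+\sup u_p$ for $n\leq0$.
Take an integer $\ell\geq1$ and $i,k\in S$ with $k-i\geq n>\ell$.
Cutting~$S$ after $m:=i+\ell$, we get from the first formula in~\eqref{cut}
\begin{equation}\label{first.cut}
  t_S(i,k)\leq\sum_{l\leq m<j}t_{S_-}(i,l)\,\|\chi_lG_0\chi_jT_S\chi_k\|\,.
\end{equation}
If $j<k$, we cut~$S$ again, this time after~$j$,
and denote its right part by~$S_j$.
The second formula in~\eqref{cut} gives
$$
  \|\chi_lG_0\chi_jT_S\chi_k\|\leq\sum_{j'\leq j<l'}
  \|\chi_lG_0\chi_jT_S\chi_{j'}G_0\chi_{l'}\|\;t_{S_j}(l',k)\,.
$$
The last factor depends only on the couplings in~$S_j$.
We condition on these couplings, which leaves
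$\omega_j$, $\omega_{j'}$ and the couplings in~$S_-$ free,
and use the Schwarz inequality together with~\eqref{apriori1}.
The $p$-th moment of each resulting product of three factors is at most
$$
  C\,u_{1/4}(l-i)^{1/2}\,\e^{-\kappa p(j-l)}\,\e^{-\kappa p(l'-j')}\,b(k-l')\,.
$$
For $j\geq k$, the $p$-th moment of the term in~\eqref{first.cut}
is at most $C\,u_{1/4}(l-i)^{1/2}\e^{-\kappa p(j-l)}$,
by~\eqref{free} and~\eqref{apriori2}.
Summation leads to
$$
  b(n)\leq\theta(\ell)\sum_{r\geq1}r\,\e^{-\kappa pr}\,b(n-\ell-r)\,,
  \qquad
  \theta(\ell):=C\sum_{r\geq0}u_{1/4}(\ell-r)^{1/2}\,\e^{-\kappa pr}\,.
$$
By Lemma~\ref{Lem.decay}, $\theta(\ell)\to0$ as $\ell\to\infty$.
Choose~$\ell$ with $\theta(\ell)\sum_rr\,\e^{-\kappa pr/2}\leq1/2$,
and then $\nu_0\in(0,\kappa p/2]$ with $\e^{\nu_0\ell}\leq2$.
Induction on~$n$ shows that $b(n)\leq2b(0)\,\e^{-\nu_0n}$ for all $n\in\Z$.
It remains to use $G_\omega=G_0-G_0T_\mathcal{I}G_0$ and~\eqref{free}.
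\end{proof}

\subsection{Exponential localisation}

\begin{proof}[Proof of Theorem~\ref{Thm.pp}]
Fix a site~$o$.
We have $R_\omega\tau^*\chi_o=R_0\tau^*(1-\omega G_\omega)\chi_o$,
and the kernel of~$R_0$ decays exponentially.
Proposition~\ref{Prop.moments} and Fatou's lemma therefore show that,
for almost every pair $(E,\omega)$ with $E<0$,
there are $\nu>0$ and a sequence $\eta_n\to0^+$ with
\begin{equation}\label{weighted}
  \sup_n\big\|\e^{\nu|X|}R_\omega(E+\ii\eta_n)\tau^*\chi_o\big\|<\infty\,.
\end{equation}
For almost every~$\omega$ we can thus find a null set~$\mathcal{N}$
such that at each $E\in(-\infty,0)\setminus\mathcal{N}$
the configuration~$\omega$ is regular, \eqref{weighted}~holds
and~$E$ is not an eigenvalue of~$H_\omega$.
For such~$E$ and $f\in L^2(Q_o)$,
the function $R_\omega(E)\tau^*f$ belongs to $\e^{-\nu|X|}L^2(\R^2)$,
and $N(E):=\chi_oG_\omega(E)\chi_o$ is self-adjoint by~\eqref{flux}.

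Put $\beta:=\omega+w\chi_o$.
By Lemma~\ref{Lem.averaging}(i), for almost every~$w$ we have
$\mu_{\beta,f}(\mathcal{N})=0$ for all $f\in\mathcal{F}\cap L^2(Q_o)$.
Let $E\notin\mathcal{N}$ be negative.
If $1+wN(E)$ is invertible,
then $(f,G_\beta(E+\ii\eta)f)$ has a finite real limit,
and the set of such energies has $\mu_{\beta,f}$-measure zero.
Otherwise $g=-wN(E)g$ for some $g\neq0$,
and $R_\omega(E)\tau^*g$ is an eigenfunction of~$H_\beta$.
This happens for at most countably many~$E$.
Hence $\mu_{\beta,f}$ is pure point on $(-\infty,0)$.

Next, let~$\psi$ be an eigenfunction of~$H_\beta$ with an eigenvalue $E<0$
and with $\chi_o\tau\psi\neq0$.
Then $\mu_{\beta,f}(\{E\})>0$ for some $f\in\mathcal{F}\cap L^2(Q_o)$,
so $E\notin\mathcal{N}$.
Both~$\psi$ and $-wR_\omega(E)\tau^*\chi_o\tau\psi$
are square-integrable solutions~$\Psi$ of
$(H_\omega-E)\Psi=-w\tau^*\chi_o\tau\psi$.
Since~$E$ is not an eigenvalue of~$H_\omega$, they coincide,
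and~$\psi$ decays exponentially.

As in the proof of Theorem~\ref{Thm.ac},
these conclusions hold almost surely for~$H_\omega$ itself,
simultaneously for all sites.
Every eigenfunction has a non-zero trace on some cell,
because~$H_0$ has no eigenvalues.
There are almost surely no eigenvalues in $[0,\infty)$ by Theorem~\ref{Thm.ac}.
Lemma~\ref{Lem.averaging}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor.edge}]
By separation of variables, $\sigma(H_a)=[E_0,\infty)$,
and $H_\omega\geq H_a$ almost surely.
Almost surely there are also arbitrarily long intervals
on which~$\omega$ is arbitrarily close to~$a$.
Translating compactly supported Weyl sequences of~$H_a$ to these intervals,
we get $\sigma(H_\omega)=[E_0,\infty)$.
The rest follows from Theorems~\ref{Thm.ac} and~\ref{Thm.pp}.
\end{proof}

\appendix
\section{Appendix: Bragg mirrors}\label{Sec.Bragg}

Here we show that, for $d=2$, an arbitrarily weak modulation
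of a constant coupling opens a spectral gap
at almost any prescribed negative energy.

\begin{lemma}\label{Lem.Bragg}
Let $c\in\R$.
For every $E<0$ outside a countable set there is a configuration~$W$
with $|W|\leq4$ such that $1+(c+\delta W)G_0(E)$
is boundedly invertible in $L^2(\Sigma)$ for all small $\delta>0$.
\end{lemma}
\begin{proof}
We choose~$W$ to be the same function on both lines.
Then the subspaces of functions even and odd in~$y$ are invariant.
By~\eqref{Fourier}, on these subspaces $G_0(E)^{-1}$
is the Fourier multiplier with the symbol
$$
  \lambda_\pm=\frac{2q}{1\pm\e^{-2\eps q}}\,,\qquad q:=\sqrt{p^2-E}\,.
$$
For $\eps=0$ there is just one sector, with $\lambda_+=2q$.
Let~$A_m$ be the multiplier $\lambda_m+c$.
We have to show that $A_m+\delta W$ is invertible in $L^2(\R)$ in each sector~$m$.

Each~$\lambda_m$ has a positive derivative with respect to~$q$
and tends to infinity, and $\lambda_+<\lambda_-$.
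Hence $\lambda_m+c$ has at most one root $q_m>0$.
The roots are independent of~$E$, and $q_+\neq q_-$ if both exist.
We exclude $E=-q_m^2$ and call the sector \emph{open}
if $k_m:=\sqrt{q_m^2+E}$ is defined and real.
In a sector that is not open, $A_m$~is invertible
and there is nothing to prove.
Excluding countably many further energies, we may assume that
$4k_m\notin2\pi\Z$ in each open sector,
and that $2(k_+\pm k_-)\notin2\pi\Z$ if both sectors are open.
We set
$$
  W(x):=2\sum_{m\ \mathrm{open}}\cos\big(2k_m\lfloor x\rfloor\big)\,.
$$
The frequencies of~$W$ lie in the discrete set
of the numbers $\pm2k_m+2\pi n$, $n\in\Z$.
By our assumptions, zero is not among them,
and the frequency~$2k_m$ occurs exactly once, with the amplitude
$$
  g_m=\int_0^1\e^{-2\ii k_mx}\,\D x\neq0\,.
$$

Fix an open sector and let~$\Pi$ be the Fourier projection
on the two windows $|p\mp k_m|<\delta^{2/3}$.
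The symbol of~$A_m$ is even and vanishes only at $\pm k_m$,
with a slope $v>0$ at~$k_m$.
On $\ran(1-\Pi)$, the compression of $A_m+\delta W$
thus has an inverse of norm $O(\delta^{-2/3})$.
The corresponding Schur complement is $\Pi(A_m+\delta W)\Pi+O(\delta^{4/3})$.
For small~$\delta$, the operator $\Pi W\Pi$ only couples
the momentum $k_m+s$ with $-k_m+s$, where $|s|<\delta^{2/3}$.
Up to an error $O(\delta^{4/3})$, the Schur complement
is therefore the direct integral of the matrices
$$
  \begin{pmatrix}vs&\delta g_m\\ \delta\overline{g_m}&-vs\end{pmatrix}.
$$
Their eigenvalues are at least $\delta|g_m|$ in modulus,
which proves the invertibility for small~$\delta$.
\end{proof}

\end{document}
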